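\documentclass[12pt,paper=a4,headings=small,parskip=half]{scrartcl}
\setkomafont{sectioning}{\rmfamily\bfseries}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\IQ}{\mathbb{Q}}\newcommand{\IZ}{\mathbb{Z}}\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}\newcommand{\IA}{\mathbb{A}}\newcommand{\Ione}{\mathbf{1}}
\newcommand{\oo}{\mathfrak{o}}\newcommand{\pp}{\mathfrak{p}}\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fA}{\mathfrak{A}}\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cW}{\mathcal{W}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\nr}{Nr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\simi}{sim}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
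\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\EP}{EP}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[Theorem]{Notation}

\begin{document}
\title{\large Invariant Vectors of Arbitrary Principal Level for Endoscopic and
Saito-Kurokawa Lifts to GSp(4)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For weak endoscopic and Saito-Kurokawa lifts to $GSp(4)$ we determine the invariants under every
principal congruence subgroup, with no restriction on the depth or on the residue characteristic.
The action of $GSp(4,\oo/\pp^n)$ is described by finite Weil representations, and the dimension is
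given in closed form for each member of a local packet. This yields the exact principal level of
every lift. Two dimension identities for the cohomology of the Siegel threefold of level two are
extended to all levels.
\end{abstract}

\section*{Introduction}
Let $F$ be a $p$-adic field with integers $\oo$, maximal ideal $\pp$ and residue field $\IF_q$.
For a generic irreducible representation $\sigma$ of $GL(2,F)$, Casselman's newform theory
\cite{Cas} gives the dimension $|\sigma|_n$ of the invariants under the principal congruence
subgroup of level $\pp^n$. To a pair $\sigma=(\sigma_1,\sigma_2)$ of unitary such representations
with equal central character one attaches an endoscopic $L$-packet of $GSp(4,F)$. It has a generic
member $\Pi_+(\sigma)$ and, if both $\sigma_i$ are in the discrete series, a non-generic member
$\Pi_-(\sigma)$. Put
\begin{align*}K(\pp^n)=\ker\bigl(GSp(4,\oo)\to GSp(4,\oo/\pp^n)\bigr).\end{align*}
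Our question is: \emph{What are the $K(\pp^n)$-invariants of $\Pi_\pm(\sigma)$, and of the local
Saito-Kurokawa lifts, for arbitrary $n$?}

For $n=1$ the answer is the main result of R\"osner \cite{R1}, who deduced the conjectures of
Bergstr\"om, Faber and van der Geer on level two. His thesis \cite{R2} covers all parahoric
subgroups and the cohomology at squarefree level. Only representations of depth zero contribute
there. Roy, Schmidt and Yi \cite{RSY} and Cohen \cite{Co1,Co2,Co3} treat Klingen and Siegel
congruence subgroups, either of level $\pp^2$ or in depth zero. For large $p$, Ferrari \cite{Fe}
computed the endoscopic transfer of the characteristic function of a principal congruence subgroup.
With the character identities \cite{We,CG} this gives the difference of the two dimensions in a
packet, but neither of them separately. Evra, Gerbelli-Gauthier and Gustafsson \cite{EGG} use
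Ferrari's theorem to bound the Saito-Kurokawa cohomology at levels without small prime factors.

In Section~\ref{sec:local} we answer the question for all $n$ and all $p$
(Theorem~\ref{thm:local}). As a representation of $GSp(4,\oo/\pp^n)$, the invariant space of
$\Pi_-$ is a multiplicity space in a finite Weil representation, and that of $\Pi_+$ has a
resolution by three such spaces. We do not decompose these into irreducibles. We give a closed
formula for the dimension $|\Pi_-|_n$, and we prove
\begin{align*}
|\Pi_+(\sigma)|_n-|\Pi_-(\sigma)|_n=(q^2+1)q^{2n-2}\,|\sigma_1|_n\,|\sigma_2|_n .
\end{align*}
By the work just cited, this last identity is new only for small $p$ and $n\ge2$. The description
of the modules and the individual dimensions in positive depth are, to our knowledge, new for
every $p$.

The main tool is a resolution of the invariants in the Weil representation over a product of two
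trees. It is modelled on the resolutions of Schneider and Stuhler \cite{SS} and on the use of
idempotents by Meyer and Solleveld \cite{MS}. Generation of invariants by functions attached to
lattices goes back, for odd $p$, to Waldspurger \cite{Wa}. Euler-Poincar\'e characteristics of the
Weil representation were introduced by Adams, Prasad and Savin \cite{APS}, and we evaluate ours by
counting fixed facets in the manner of Kottwitz \cite{Ko}. No fundamental lemma for $K(\pp^n)$ is
used.

Section~\ref{sec:global} contains the global result (Theorem~\ref{thm:global}), which extends
\cite[Thm.~3.3]{R1} from squarefree ideals to all ideals, and the exact principal level of Yoshida
lifts. Section~\ref{sec:SK} treats Saito-Kurokawa lifts. In Section~\ref{sec:coh} we extend the
identities \cite[Cor.~5.5, 5.8]{R1} from level two to every level.

\section{Preliminaries}
Let $F/\IQ_p$ be finite, with uniformizer $\varpi$, valuation $\val$ and absolute value $\nu$. Let
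$\xi_u$ be the unramified character of order two. Fix $n\ge1$ and put
\begin{align*}c_n=(q^2+1)q^{2n-2}.\end{align*}
We define $GSp(4)$ by $J=\mat{}{I_2}{-I_2}{}$, write $\simi$ for similitude characters and
$\chi\pi=(\chi\circ\simi)\otimes\pi$ for twists, and follow \cite{RS} for induced representations.
Put $\mathbf d(u)=\diag(1,1,u,u)$, $\mathbf n(\beta)=\mat{I_2}{\beta}{}{I_2}$ and
\begin{align*}
K'(\pp^n)=K(\pp^n)\,\mathbf d(\oo^\times),\qquad \Gamma=K(\pp^n)\cap Sp(4,F).
\end{align*}
For an admissible representation $\pi$ of $GSp(4,F)$, let $\cF_n(\pi)$ be the representation of
$GSp(4,\oo/\pp^n)$ on $\pi^{K(\pp^n)}$ and $|\pi|_n$ its dimension. We use the same notation for
$GL(2,F)$ and its principal congruence subgroup $K^{(1)}(\pp^n)$. The functor $\cF_n$ is exact. By
the Iwasawa decomposition it turns parabolic induction into induction from the corresponding
subgroup over $\oo/\pp^n$. For both maximal parabolics of $GSp(4)$ this subgroup has index
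$(q+1)q^{n-1}c_n$.

\begin{Lemma}\label{lem:Kprime}
Let $\pi$ be an irreducible representation of $GSp(4,F)$ of infinite dimension. If
$\pi^{K(\pp^n)}\neq0$, then $\pi^{K'(\pp^n)}\neq0$.
\end{Lemma}
\begin{proof}
Decompose $X=\pi^{K(\pp^n)}$ into characters of the group of integral $\mathbf n(\beta)$. Suppose
one of them is non-trivial on $\beta\equiv0\bmod\pp^{n-1}$. Its conjugates under $\mathbf d(u)$,
$u\in(\oo/\pp^n)^\times$, are distinct, so the translates of an eigenvector have a non-zero sum.
This sum is $K'(\pp^n)$-invariant. If there is no such character, the Iwahori factorization of
$K(\pp^n)$ gives $\mathbf d(\varpi)^{-1}X\subseteq X$, with equality by dimension. Then $X$ is
fixed by the unipotent radicals of the Siegel parabolic and of its opposite, hence by $Sp(4,F)$,
and $\pi$ is a character.
\end{proof}

\subsection{The Division Algebra}
Let $D$ be the quaternion division algebra over $F$, with maximal order $\cO$ and maximal ideal
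$P$. Put $U^0=\cO^\times$ and $U^j=1+P^j$, so $\nr(U^j)=1+\pp^{\lceil j/2\rceil}$ for $j\geq1$.
Call $\beta\in D^\times$ \emph{minimal} if $\beta\notin F+\beta P$. Then $E=F[\beta]$ is ramified
or unramified as the $P$-adic order of $\beta$ is odd or even, and comparing leading terms gives
\begin{align}\label{eq:comm}
\{z\in D\mid \beta z-z\beta\in\beta P^k\}=E+P^k .
\end{align}
The index $[D^\times:E^\times U^j]$ is $2q^{2\lfloor j/2\rfloor}$ for unramified $E$. For ramified
$E$ it is $1$ if $j=0$ and $(q+1)q^{j-1}$ if $j\geq 1$. Define
\begin{align*}
\gamma_{-\infty}=0,\quad\gamma_{-1}=2,\quad\gamma_{2i}=2q^i,\quad\gamma_{2i+1}=(q+1)q^i
\qquad(i\ge0).
\end{align*}
An irreducible representation $\tau$ of $D^\times$ is \emph{minimal of level} $\ell\ge0$ if it is
trivial on $U^{\ell+1}$ and no twist is trivial on $U^\ell$. We recall its structure from
\cite{Car} and \cite[\S\S54--56]{BH}. Its dimension is $\gamma_\ell$. For $\ell=0$ it is induced
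from a character of $E^\times U^0$ with $E$ unramified. For $\ell\ge1$ there is a minimal $\beta$
of order $-\ell$ such that $\tau$ is induced from a representation $\Lambda$ of
$E^\times U^{\lceil\ell/2\rceil}$. This $\Lambda$ is irreducible on $U^{\lceil\ell/2\rceil}$. On
$U^{\lfloor\ell/2\rfloor+1}$ it is a multiple of $\psi_\beta(1+z)=\psi_0(\tr\beta z)$, where the
additive character $\psi_0$ has conductor $\pp$.

Let $\sigma$ be a discrete series representation of $GL(2,F)$ with conductor exponent $a(\sigma)$
and Jacquet-Langlands transfer $\tau$. Then $\tau$ is trivial on $U^j$ if and only if
$a(\sigma)\le j+1$, and it is well known that
\begin{align}\label{eq:GL2}
|\sigma|_n=\begin{cases}(q+1)q^{n-1}-\dim\tau>0&\text{if $\tau$ is trivial on }U^{2n-1},\\
0&\text{otherwise.}\end{cases}
\end{align}
Indeed, if the central character is trivial on $1+\pp^n$, conjugation by $\diag(\varpi^n,1)$ and
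\cite{Cas} give $|\sigma|_n=\sum_\eta\max(0,2n+1-a(\eta\sigma))$, summed over the characters of
$(\oo/\pp^n)^\times$.

\subsection{The Weil Representation}
Let $V$ be $D$ or $\Mat_2(F)$, with quadratic form $\nr$ and main involution $x\mapsto\bar x$. The
group $H=GSO(V)=(V^\times\times V^\times)/F^\times$ acts by $(a,b)x=axb^{-1}$, with
$\simi(a,b)=\nr(a)/\nr(b)$. Put $S=SO(V)=\ker(\simi)$ and $H^0=\simi^{-1}(\oo^\times)$.

Fix an additive character $\psi$ of $F$ that is trivial on $\pp^n$ but not on $\pp^{n-1}$. In the
Weil representation $\omega$ of $Sp(4,F)\times S$ on $C_c^\infty(V^2)$, the element
$\mathbf n(\beta)$ multiplies by
\begin{align*}
\psi\bigl(\beta_{11}\nr(x_1)+\beta_{12}\tr(x_1\bar x_2)+\beta_{22}\nr(x_2)\bigr),
\end{align*}
a Levi element $A\in GL(2,F)$ acts by $|\det A|^2\phi(xA)$, and $J$ acts by the Fourier transform.
The similitude version is $\Omega=C_c^\infty(V^2\times F^\times)$. Here $g\in Sp(4,F)$ acts on
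$\phi(\cdot,t)$ by $\omega(\mathbf d(t)^{-1}g\,\mathbf d(t))$, and
\begin{align*}
\mathbf d(u)\phi(x,t)=|u|^{-2}\phi(x,t/u),\qquad h\phi(x,t)=\phi(h^{-1}x,\simi(h)t).
\end{align*}
For an irreducible representation $\rho$ of $H$, the coinvariants
$\Theta(\rho)=(\Omega\otimes\rho)_H$ form the big theta lift, normalized to preserve central
characters. The group $H$ permutes the sets $t\in\varpi^k\oo^\times$ transitively with stabilizer
$H^0$. Hence
\begin{align}\label{eq:coinv}
\cF_n(\Theta(\rho))=\bigl(\omega^\Gamma\otimes\IC[(\oo/\pp^n)^\times]\otimes\rho\bigr)_{H^0}.
\end{align}

For a lattice $L\subseteq V$ put $L^\sharp=\{x\mid\tr(x\bar L)\subseteq\pp^n\}$. Call $L$
\emph{admissible} if $\nr(L)\subseteq\oo$, $L^\sharp\subseteq L$ and $\nr(L^\sharp)\subseteq\pp^n$.
Then let $M(L)=\IC[(L/L^\sharp)^2]\subseteq\omega$ be the space of functions supported in $L^2$
and invariant under translation by $(L^\sharp)^2$.

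\begin{Lemma}\label{lem:M}
For admissible $L$, the space $M(L)$ is stable under $Sp(4,\oo)$ and fixed by $\Gamma$. For $V=D$
the lattice $\cO$ is admissible, $\cO^\sharp=P^{2n-1}$, and $\omega^\Gamma=M(\cO)$.
\end{Lemma}
\begin{proof}
The integral $\mathbf n(\beta)$, the group $GL(2,\oo)$ and $J$ preserve $M(L)$. The elements with
$\beta\equiv0$ or $A\equiv I_2$ modulo $\pp^n$ act trivially, because $\nr(L)\subseteq\oo$ and
$\pp^nL\subseteq L^\sharp$. With their $J$-conjugates they generate $\Gamma$. Conversely, a
$\Gamma$-invariant function and its Fourier transform are supported where
$\nr(x_1),\nr(x_2)\in\oo$. For $V=D$ this set is $\cO^2$.
\end{proof}

We call $\cW(L)=M(L)\otimes\IC[(\oo/\pp^n)^\times]\subseteq\Omega$ the \emph{finite Weil
representation} of $L$. It carries commuting actions of $GSp(4,\oo/\pp^n)$ and of the stabilizer
of $L$ in $H$.

In Section~\ref{sec:local}, $\sum_\chi$ runs over the characters of $1+\pp^n$, each extended in
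some way to a unitary character of $F^\times$. Let $C\subseteq H^0$ be a compact open subgroup
that stabilizes $L$ and has $\simi(C)=\oo^\times$. For an admissible representation $\rho$ of $C$,
Frobenius reciprocity gives
\begin{align}\label{eq:twists}
\sum_\chi\dim(\cW(L)\otimes\chi\rho)^C=\dim(M(L)\otimes\rho)^{C\cap S}.
\end{align}

\section{The Local Endoscopic Lift}\label{sec:local}
Let $\sigma_1,\sigma_2$ be unitary generic irreducible representations of $GL(2,F)$ with equal
central character. We regard $\sigma=(\sigma_1,\sigma_2)$ as the representation
$\sigma_1\boxtimes\sigma_2^\vee$ of the split group $H$. We call $\sigma$ \emph{discrete} if both
$\sigma_i$ are in the discrete series. In that case $\tau_i$ is the Jacquet-Langlands transfer of
$\sigma_i$, and $\tau=\tau_1\boxtimes\tau_2^\vee$. Otherwise we put $\Pi_-(\sigma)=0$. The packet
is symmetric in $\sigma_1,\sigma_2$. We use the following known results.

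\begin{Theorem}[Weissauer/Gan-Takeda/Gan-Ichino/Chen-Zou]\label{thm:known}\
\begin{enumerate}
\item[i)] If $\sigma_2=\mu_1\times\mu_2$, then $\Pi_+(\sigma)=\mu_1^{-1}\sigma_1\rtimes\mu_1$.
\item[ii)] If $\sigma$ is discrete, then $\Pi_-(\sigma)=\Theta(\tau)$. If also
$\sigma_1\cong\sigma_2$, then $\Pi_+(\sigma)\oplus\Pi_-(\sigma)$ is the Klingen induced
representation $\Ione\rtimes\sigma_1$.
\item[iii)] If $\sigma$ is tempered, then $\Pi_+(\sigma)=\Theta(\sigma)$.
\item[iv)] If $\sigma$ is tempered and not of the form $(\mu\St,\mu\St)$, then
$H_i(S,\omega^\Gamma\otimes\sigma)=0$ for $i>0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For i), ii) and the fact that $\Pi_+(\sigma)$ is the maximal semisimple quotient of
$\Theta(\sigma)$, see \cite[Thm.~4.5]{We}, \cite[Thms.~8.1, 8.2]{GT2} and the summary in
\cite[Thm.~2.1, Table~2]{R1}. The big theta lift to $Sp(4,F)$ of an irreducible tempered
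representation of $O(V)$ is irreducible or zero \cite[App.~C]{GI}. So $\Theta(\sigma)$ is
semisimple by \cite[Lemma~2.2]{GT1}, which gives iii).

For our dual pair, \cite[Prop.~5.1]{CZ} says that $\Ext^i_{O(V)}(\omega,\rho)$ has no non-zero
$Sp(4,F)$-smooth vectors for $i>0$, provided $\nu^{\pm1}$ does not occur as a $GL(1)$-factor in
the cuspidal support of $\rho$. Apply this to the constituents of $\Ind_S^{O(V)}\sigma^\vee$.
Factors $GL(1)$ occur only if $\sigma_1,\sigma_2$ are constituents of principal series
$\mu_1\times\mu_2$ and $\mu_3\times\mu_4$. They are then $(\mu_1/\mu_3)^{\pm1}$ and
$(\mu_1/\mu_4)^{\pm1}$. For tempered $\sigma$ one of these is $\nu$ only in the excluded case.
Finally $\Ext^i_S(\omega^\Gamma,\sigma^\vee)$ is dual to $H_i(S,\omega^\Gamma\otimes\sigma)$.
\end{proof}

\subsection{Invariant Vectors of Level $\pp^n$}
\begin{Not}[Lattices in $\Mat_2(F)$]
Let $\cT$ be the tree of $PGL(2,F)$. A vertex $x=(A,B)$ of $\cT\times\cT$ determines the homothety
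class of $\Hom_\oo(B,A)$. This class contains a unique lattice $L_x$ with $\det L_x=\oo$ or
$\det L_x=\pp$, and we call $x$ \emph{even} or \emph{odd} accordingly. A square $s$, that is, a
product of two edges, has two even corners $x,x'$. Put $L_s=L_x\cap L_{x'}$. In suitable
coordinates on a product of two apartments,
\begin{align}\label{eq:coord}
L_{(i+j,i-j)}=\mat{\pp^i}{\pp^j}{\pp^{-j}}{\pp^{-i}},\quad
L_{[0,1]^2}=\mat{\pp}{\oo}{\oo}{\oo},\quad
L_{(1,0)}=\mat{\pp}{\pp}{\oo}{\oo},\quad L_{(0,1)}=\mat{\pp}{\oo}{\pp}{\oo}.
\end{align}
All these lattices are admissible.

Form a graph on the even vertices by regarding each square as an edge between its even corners.
Let $\sgn_s$ be the orientation line of the edge $s$. The squares at an odd vertex $y$ form a
complete bipartite graph on $2(q+1)$ vertices. Its cycle space $\St_y$ is the Steinberg
representation of $PGL(2,\IF_q)^2$. Both $S$ and $H^0$ act transitively on the even vertices, on
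the squares and on the odd vertices. The stabilizers $H_x,H_s,H_y$ in $H^0$ are compact and open.
\end{Not}

\begin{Not}[Invariants of a discrete pair]
Put $d_i=\dim\tau_i$. Let $\ell\ge0$ be the least integer such that, after a twist by one and the
same character, $\tau_1$ and $\tau_2$ are both trivial on $U^{\ell+1}$. Put $D_{-1}=D^\times$ and
$D_j=F^\times U^j$ for $j\ge0$. Let $\kappa\le\ell$ be the largest $j\ge-1$ with
$\Hom_{D_j}(\tau_1,\tau_2)=0$, and $\kappa=-\infty$ if $\tau_1\cong\tau_2$. Put $e_\ell=q^3+1$ for
even $\ell$ and $e_\ell=q^2+q$ for odd $\ell$. Finally let $Q=q^2+q+1$.
\end{Not}

\begin{Theorem}\label{thm:local}
For every $p$-adic field $F$, every $n\ge1$ and every $\sigma$ as above:
\begin{enumerate}
\item[i)] If $|\sigma_1|_n|\sigma_2|_n=0$, then $\cF_n(\Pi_\pm(\sigma))=0$.
\item[ii)] For discrete $\sigma$ there are an isomorphism
$\cF_n(\Pi_-(\sigma))\cong(\cW(\cO)\otimes\tau)^{H^0}$ and an exact sequence
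\begin{multline}\label{eq:seq}
0\to(\cW(L_y)\otimes\St_y\otimes\sigma)^{H_y}\to(\cW(L_s)\otimes\sgn_s\otimes\sigma)^{H_s}\\
\to(\cW(L_x)\otimes\sigma)^{H_x}\to\cF_n(\Pi_+(\sigma))\to0
\end{multline}
of representations of $GSp(4,\oo/\pp^n)$. Here $s$ is a square, $x$ is even and $y$ is odd.
\item[iii)] $|\Pi_+(\sigma)|_n-|\Pi_-(\sigma)|_n=c_n\,|\sigma_1|_n\,|\sigma_2|_n$.
\item[iv)] Let $\sigma$ be discrete with $|\sigma_1|_n|\sigma_2|_n\neq0$. In the two special cases
we have
\begin{align*}
|\Pi_-(\mu\St,\mu\St)|_n&=\tfrac12c_n\bigl((q+1)q^{n-1}-1\bigr),\\
|\Pi_-(\mu\St,\mu\xi_u\St)|_n&=\frac{(q^2+1)(q^3+1)q^{3n-3}+2q}{2Q}-\frac{c_n}{2}.
\end{align*}
In all other cases $|\Pi_-(\sigma)|_n$ equals
\begin{align}\label{eq:dim}
\frac{(q^2+1)d_1d_2}{2\gamma_\ell}\left[q^{2n-2}\bigl((q+1)q^{n-1}-\gamma_\ell\bigr)
-\frac{\gamma_\kappa}{\gamma_\ell}\cdot\frac{e_\ell\,q^{3n-3}-q^\ell\gamma_\ell}{Q}\right].
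\end{align}
\end{enumerate}
\end{Theorem}

For $n=1$ these are the dimensions in \cite[Table~3]{R1}.

The case $\sigma_2=\mu_1\times\mu_2$ is immediate from Theorem~\ref{thm:known}\,i). The module
$\cF_n(\Pi_+)$ is then induced from the Siegel parabolic. Its dimension is
$(q+1)q^{n-1}c_n|\sigma_1|_n$ if $\mu_1$ is trivial on $1+\pp^n$, and zero otherwise. If
$|\sigma_1|_n\ne0$, then $\mu_1\mu_2$ is trivial on $1+\pp^n$, so $|\sigma_2|_n$ is
$(q+1)q^{n-1}$ or zero in the same two cases. This proves i) and iii) for non-discrete $\sigma$.
The discrete case occupies the next three subsections. We first note a consequence.

\begin{Corollary}\label{cor:nonzero}
We have $|\Pi_+(\sigma)|_n\ne0$ if and only if $|\sigma_1|_n|\sigma_2|_n\ne0$. For discrete
$\sigma$, we have $|\Pi_-(\sigma)|_n\neq0$ if and only if $\tau_1,\tau_2$ are trivial on
$U^{2n-1}$ and have a common constituent on $U^{2n-2}$.
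\end{Corollary}
\begin{proof}
The first claim follows from i) and iii). For the second we may assume by i) and \eqref{eq:GL2}
that the $\tau_i$ are trivial on $U^{2n-1}$, so $\kappa\le\ell\le2n-2$. We must show that the
dimension vanishes exactly for $\kappa=2n-2$. In the two special cases $\kappa<0$ and the
dimension is positive. The bracket in \eqref{eq:dim} is an affine function of
$\theta=\gamma_\kappa/\gamma_\ell\in[0,1]$ and is positive at $\theta=0$. Put
$i=\lceil\ell/2\rceil$ and $Y=q^{n-1-i}\ge1$. At $\theta=1$, the bracket times $Q$ is
\begin{align*}
2q^{3i}(Y-1)\bigl((q^2+q)Y^2-Y-1\bigr)\quad\text{or}\quad
(q+1)q^{3i-2}\bigl((q^4+q^2)Y^3-qQY^2+1\bigr)
\end{align*}
for even or odd $\ell$. This is zero for $\ell=2n-2$ and positive otherwise. Since a finite
$\kappa$ has the parity of $\ell$ (Lemma~\ref{lem:R}), $\theta=1$ means $\kappa=\ell$.
\end{proof}

\subsection{The Anisotropic Lift}
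Let $V=D$. The group $H^0$ is compact, so \eqref{eq:coinv} and Lemma~\ref{lem:M} give the
isomorphism in Theorem~\ref{thm:local}\,ii). The normal subgroup $U^{2n-1}\times U^{2n-1}$ acts
trivially on $\cW(\cO)$. With \eqref{eq:GL2} this proves i) for $\Pi_-$.

Give $D^\times/F^\times$ volume one. Then $\vol D_0=\frac12$,
$\vol D_{2i+1}=\frac{q^{-3i}}{2(q+1)}$ for $i\ge0$, and $\vol D_{2i}=q\vol D_{2i+1}$ for $i\ge1$.
Geometric series give
\begin{align}\label{eq:tails}
\sum_{\substack{j\ge2i-1\\ j\text{ odd}}}q^j\vol(D_j\setminus D_{j+1})=\frac{q^{1-i}}2,\qquad
\sum_{\substack{j\ge2i\\ j\text{ even}}}q^j\vol(D_j\setminus D_{j+1})=\frac{q^{1-i}}{2(q+1)}
\end{align}
for $i\geq1$. Let $\varphi=\tr\tau_1\cdot\overline{\tr\tau_2}$ and $j^+=\max(j,0)$. For
$\epsilon=0,1$ put
\begin{align*}
I_j=\int_{D_j/F^\times}\varphi=\vol(D_j)\dim\Hom_{D_j}(\tau_1,\tau_2),\qquad
R_\epsilon=\sum_{\substack{j\ge-1\\ j\equiv\epsilon\ (2)}}q^{j^+}(I_j-I_{j+1}).
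\end{align*}

\begin{Lemma}\label{lem:R}
Exclude the two special cases of Theorem~\ref{thm:local}\,iv). If $\kappa$ is finite, then
$\kappa\equiv\ell\bmod2$. With $r=d_1d_2/\gamma_\ell$ and $\theta=\gamma_\kappa/\gamma_\ell$,
\begin{align*}
(R_0,R_1)=\tfrac r2\,(1-\theta,\,2)\ \text{ for even }\ell,\qquad
(R_0,R_1)=\tfrac r2\,(1,\,2-\theta)\ \text{ for odd }\ell.
\end{align*}
\end{Lemma}
\begin{proof}
Twist so that both $\tau_i$ are trivial on $U^{\ell+1}$. The pair $(R_0,R_1)$ is linear in the
sequence $(I_j)$. For $j>\ell$ we have $I_j=d_1d_2\vol D_j$. By \eqref{eq:tails} these terms
contribute $(0,r)$ for even $\ell$ and $(r/2,r/2)$ for odd $\ell$. If $\kappa=\ell$, all other
$I_j$ vanish and we are done.

Let $\kappa<\ell$, so that $\tau_1,\tau_2$ share a constituent on $U^\ell$. If it factored through
the norm, then either $\ell$ would not be least, or $\ell=0$ and we would be in a special case. So
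both $\tau_i$ are minimal of level $\ell$, and $d_1=d_2=r=\gamma_\ell$. By Clifford theory
$\tau_1\cong\tau_2$ on $D_j$ for $j>\kappa$. Let $E$ be the field attached to $\tau_1$. We claim
\begin{align*}
\dim\End_{D_j}(\tau_1)=[D^\times:E^\times U^j]\qquad(0\le j\le\ell).
\end{align*}
This is clear for $\ell=0$, so let $\ell\geq1$. For $j>\ell/2$ the restriction to $U^j$ is a
multiple of the sum of the conjugates of $\psi_\beta|_{U^j}$. By \eqref{eq:comm} this character
has stabilizer $E^\times U^{\ell+1-j}$. The dimension is therefore
$\gamma_\ell^2/[D^\times:E^\times U^{\ell+1-j}]=[D^\times:E^\times U^j]$. For $j\le\ell/2$,
Mackey's formula splits the restriction into $[D^\times:E^\times U^j]$ induced representations.
They are irreducible and inequivalent by Clifford theory for $U^{\lfloor\ell/2\rfloor+1}$, because
$\psi_\beta$ has stabilizer $E^\times U^{\lceil\ell/2\rceil}$ and $\Lambda$ is irreducible on
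$U^{\lceil\ell/2\rceil}$. This proves the claim.

Let $I'_j$ be the integral of $|\tr\tau_1|^2$ over $D_j/F^\times$. Then $I'_{-1}=1$, and for
$j\le\ell$ the claim gives
\begin{align*}
\ell\text{ even:}\quad I'_0=1,\quad I'_j=\frac{q^{1-\lceil j/2\rceil}}{q+1}\ \ (j\ge1);
\qquad\quad \ell\text{ odd:}\quad I'_j=\frac{q^{-\lfloor j/2\rfloor}}2\ \ (j\ge0).
\end{align*}
If $j<\ell$ and $j\not\equiv\ell\bmod 2$, then $I'_j=I'_{j+1}$. So $\tr\tau_1$ vanishes on
$D_j\setminus D_{j+1}$, whence $I_j=I_{j+1}$ and $j\neq\kappa$. This proves the parity statement.
Now let $-1\le k\le\ell$ with $k\equiv\ell\bmod2$, and replace $I'_j$ by zero for $j>k$. A
geometric sum shows that this sequence contributes $\gamma_k/2$ to the $R_\epsilon$ with
$\epsilon\equiv\ell$, and nothing to the other. Since $I_j=I'_j$ for $\kappa<j\le\ell$ and $I_j=0$
for $j\le\kappa$, the remaining contribution is $(\gamma_\ell-\gamma_\kappa)/2=r(1-\theta)/2$.
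\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}\,iv)]
Put $m_l=\dim(\IC[(\cO/P^l)^2]\otimes\tau)^S$. Both $\tau_i$ are trivial on $U^{2n-1}$, so only
the trivial character of $1+\pp^n$ contributes to \eqref{eq:twists}. Thus $|\Pi_-|_n=m_{2n-1}$. A
common twist does not change $m_l$, so we may assume that both $\tau_i$ are trivial on
$U^{\ell+1}$.

For $\ell\geq1$ the group $S\cap(U^\ell\times U^\ell)$ is normal in $H$ and acts trivially on
$\cO/P^\ell$. If it had an invariant vector in $\tau$, both $\tau_i$ would be given on $U^\ell$ by
the same character of the norm, against the choice of $\ell$. So $m_\ell=0$. For $\ell=0$ we have
$m_0=\dim\tau^S$, which is $1$ in the first special case and $0$ otherwise.

Let $l>\ell$ and $i=\lceil l/2\rceil$. Left multiplication by a uniformizer of $D$ normalizes $S$,
so the subset $(P/P^l)^2$ contributes $m_{l-1}$. The other pairs are $(x,zx)$ with $z\in\cO/P^l$
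and $(zx,x)$ with $z\in P/P^l$, where $x\in U^0/U^l$. Such a pair is fixed by $(a,b)$ if and only
if $b\in x^{-1}axU^l$ and $aza^{-1}\equiv z\bmod P^l$. Let $z_l(a)$ be the number of fixed $z$ of
both kinds. Average the character over the $b$ with $\nr b=\nr a$. Since
$[\oo^\times:\nr U^l]=(q-1)q^{i-1}$, this gives
\begin{align*}
m_l-m_{l-1}=(q-1)q^{i-1}\int_{D^\times/F^\times}z_l\,\varphi .
\end{align*}
On $D_l$ we have $z_l=(q^2+1)q^{2l-2}$. For $a\in D_j\setminus D_{j+1}$ with $j<l$, the condition
on $z$ is $z\in F[a]+P^{l-j^+}$ by \eqref{eq:comm}. So $z_l(a)$ is $(q+1)q^{l-1+j^+}$ for odd $j$
and $(q^2+1)q^{2i-2+j}$ for even $j$. Use these two expressions for all $j$, and correct on $D_l$,
where $\varphi=d_1d_2$, by means of \eqref{eq:tails}. For either parity of $l$ the result is
\begin{align*}
\int z_l\,\varphi=(q+1)q^{l-1}R_1+(q^2+1)q^{2i-2}R_0-\tfrac12(q+1)q^{i-1}d_1d_2 .
\end{align*}
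It follows that $m_l-m_{l-1}=\Phi(l)-\Phi(l-1)$, where
\begin{align*}
\Phi(2i-1)&=(q^2+1)\Bigl((q+1)q^{3i-3}\,\frac{qR_1+(q^2-q+1)R_0}{Q}
-\frac{q^{2i-2}d_1d_2}2\Bigr),\\
\Phi(2i)&=q^{3i}\,\frac{(q+1)^2R_1+2(q^2+1)R_0}{Q}-q^{2i}d_1d_2 .
\end{align*}
Hence $|\Pi_-|_n=m_\ell+\Phi(2n-1)-\Phi(\ell)$. Outside the special cases, Lemma~\ref{lem:R} gives
\begin{align*}
(q+1)\bigl(qR_1+(q^2-q+1)R_0\bigr)=\tfrac r2\bigl((q+1)Q-\theta e_\ell\bigr),\qquad
\Phi(\ell)=-\frac{r\theta(q^2+1)q^\ell\gamma_\ell}{2Q},
\end{align*}
and \eqref{eq:dim} follows. In the special cases $\ell=0$, $d_1=d_2=1$, and $\varphi$ is $1$ or
$\xi_u\circ\nr$. Then $(R_0,R_1,m_0)$ is $(\frac12,1,1)$ or $(\frac12,0,0)$, which gives the two
stated values.
\end{proof}

\subsection{The Isotropic Lift}
Let $V=\Mat_2(F)$ and write $M_x=M(L_x)$, and likewise $M_s$, $M_y$. For an even corner $x$ and an
odd corner $y$ of $s$ we have $M_y\subseteq M_s\subseteq M_x$. These inclusions and the boundary
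map of the graph define an $H^0$-equivariant complex
\begin{align}\label{eq:res}
0\to\bigoplus_{y\text{ odd}}M_y\otimes\St_y\to\bigoplus_sM_s\otimes\sgn_s\to
\bigoplus_{x\text{ even}}M_x\to\omega^\Gamma\to0 .
\end{align}

\begin{Prop}\label{prop:res}
The complex \eqref{eq:res} is exact.
\end{Prop}
\begin{proof}
\emph{Surjectivity.} Let $W=F^4$ be the symplectic space and $W_0=\oo^4$. The Fourier transform in
the second row of $V$ identifies $\omega$ with the mixed model $C_c^\infty(W^2)$, see
\cite[Ch.~2]{MVW}. There $Sp(4,F)$ acts linearly. A Levi subgroup $GL(2,F)$ of $S$ acts, up to
scalars, by linear substitutions of $(w_1,w_2)$, and a unipotent subgroup of $S$ multiplies by the
functions $\psi(t\langle w_1,w_2\rangle)$, $t\in F$. For the first lattice in \eqref{eq:coord},
$M_x$ becomes the space of functions on
$\pp^iW_0/\pp^{i+n}W_0\times\pp^jW_0/\pp^{j+n}W_0$.

For $w\in\pp^iW_0\setminus\pp^{i+1}W_0$ we have $\Gamma w=w+\pp^{i+n}W_0$. If $w_1,w_2\in W_0$ are
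independent modulo $\pp$, the $\Gamma$-orbits in $(w_1,w_2)+\pp^nW_0^2$ are the fibres of
$\langle\ ,\ \rangle$. Both facts follow from Hensel's lemma. Indeed, the Lie algebra of $Sp(4)$
is the space of symmetric bilinear forms, so the orbit maps are surjective on tangent spaces in
every characteristic.

Let $\phi\in\omega^\Gamma$. We work modulo the $S$-stable space $\sum_xM_x$. Subtracting a
multiple of the characteristic function of $W_0^2$, we get $\phi(0)=0$. On the pairs of rank at
most one, $\phi$ is then a linear combination of characteristic functions of sets
\begin{align*}
\{(w',tw')\mid w'\in\Gamma w,\ t\in t_0+\pp^k\}
\qquad(w\in\pp^iW_0\setminus\pp^{i+1}W_0,\ t_0\in\oo,\ k\ge0)
\end{align*}
and of their mirror images. Each such set is cut out by a $GL(2,\oo)$-translate of
$\Gamma w\times\pp^{i+k}W_0$, whose characteristic function lies in some $M_x$. So we may assume
that $\phi$ is supported on pairs of rank two. These form a disjoint union of $GL(2,F)$-translates
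of cosets $(w_1,w_2)+\pp^nW_0^2$ as above. On one such coset $\phi$ is a locally constant function
of $\langle\ ,\ \rangle$, hence a linear combination of the $\psi(t\langle\ ,\ \rangle)$. The
characteristic function of the coset lies in $M_{(0,0)}$, so $\phi\in\sum_xM_x$.

\emph{Projections.} For admissible $L$ let $p_L:\omega\to M(L)$ be the projection that averages
over $(L^\sharp)^2$ and restricts to $L^2$. For admissible $L,L',L''$ we have
\begin{align}\label{eq:proj}
L\cap L'\subseteq L''\subseteq L\quad\Longrightarrow\quad p_LM(L')\subseteq M(L'').
\end{align}
Indeed, in each variable the image is supported in
$L\cap(L'+L^\sharp)=(L\cap L')+L^\sharp\subseteq L''$, and it is invariant under
$L\cap(L^\sharp+L'^\sharp)\supseteq L''^\sharp$.

\emph{Exactness at the even vertices.} Let $\sum\phi_x=0$, where the first coordinates of the
support lie in a finite subtree $\cT_0$. Suppose $\cT_0$ has a leaf $A$ with neighbour $A'$, and
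let $x=(A,B)$. For any other $x'$ in the support, choose coordinates with $x=(0,0)$, with $x'$ in
the closed positive quadrant, and with $A'$ at $1$. By \eqref{eq:coord},
$L_x\cap L_{x'}\subseteq L_s$ for $s=[0,1]^2$. By \eqref{eq:proj},
$\phi_x=-\sum_{x'\ne x}p_{L_x}\phi_{x'}$ lies in the sum of the $M_s$ over the squares at $x$
above the edge $AA'$. Modulo boundaries we can therefore move $\phi_x$ to vertices above $A'$.
By induction we reach $\cT_0=\{A\}$.

Now take a leaf $B$, with neighbour $B'$, of the subtree spanned by the second coordinates. Put
$x=(A,B)$ and $y=(A,B')$. By \eqref{eq:coord}, $L_x\cap L_{x'}\subseteq L_y$ for all other $x'$ in
the support, so $\phi_x\in M_y$. Through two squares at $y$ we can move $\phi_x$ to $(A,B'')$,
where $B''$ is another neighbour of $B'$ in the subtree. We end with a single term, which must be
zero.

\emph{Exactness at the squares.} Let $(\phi_s)$ be a cycle supported above the edges of a finite
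subtree $\cT_0$. The squares above a single edge form a tree in our graph, so they carry no
non-zero cycle. If $\cT_0$ has more edges, take a path $A,A',A''$ in $\cT_0$ with $A$ a leaf. Let
$x=(A,B)$ be even and $y=(A',B)$. The squares of the support at $x$ are among the
$s(B')=AA'\times BB'$. Orient them away from $x$; then $\sum_{B'}\phi_{s(B')}=0$. Two different
lattices $L_{s(B')}$ meet in $L_y$, so \eqref{eq:proj} gives $\phi_{s(B')}\in M_y$. Orient
$s''(B')=A''A'\times BB'$ away from $(A'',B)$. Then
$\sum_{B'}\phi_{s(B')}\otimes(s(B')-s''(B'))$ lies in $M_y\otimes\St_y$. Subtracting these
elements for all $B$ removes the edge $AA'$, and induction applies.

\emph{Injectivity.} Let $(\phi_y)\neq0$ be in the kernel. Choose $y=(A,B)$ in the support with $A$
as far as possible from a fixed vertex. A square above an edge leading further away from $A$ has
its other odd corner outside the support, so $\phi_y$ vanishes on it. Thus the cycle $\phi_y$
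lives above at most one edge and is zero, a contradiction.
\end{proof}

Tensor \eqref{eq:res} with $\IC[(\oo/\pp^n)^\times]$. The result is a resolution by projective
$H^0$-modules, equivariant for $GSp(4,\oo/\pp^n)$. Let $\sigma$ be tempered. Tensoring with
$\sigma$ and taking $H^0$-coinvariants gives the complex \eqref{eq:seq}, by \eqref{eq:coinv} and
Theorem~\ref{thm:known}\,iii). It is exact at the last two places. Its homology at the terms for
$s$ and $y$ is a direct summand of $H_1(S,\omega^\Gamma\otimes\sigma)$ and of
$H_2(S,\omega^\Gamma\otimes\sigma)$, respectively, because $H^0/S$ is compact. By
Theorem~\ref{thm:known}\,iv),
\begin{align}\label{eq:exact}
\text{\eqref{eq:seq} is exact for every tempered }\sigma\text{ not of the form }(\mu\St,\mu\St).
\end{align}
Let $H(n)$ be the image of $K^{(1)}(\pp^n)^2$ in $H$. On each of $\cW(L_x)$,
$\cW(L_s)\otimes\sgn_s$ and $\cW(L_y)\otimes\St_y$ some conjugate of $H(n)$ acts trivially. So all
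terms of \eqref{eq:seq} vanish if $|\sigma_1|_n|\sigma_2|_n=0$. This completes the proof of
Theorem~\ref{thm:local}\,i).

\subsection{Comparison of the two Lifts}
Let $\EP(\sigma)$ be the alternating sum of the dimensions of the first three terms of
\eqref{eq:seq}, with sign $+$ for $x$ and $y$. The trace of $h\in S$ on $M(L)$ is the square of
its number of fixed points on $L/L^\sharp$, so we begin by counting these.

Let $\fA$ be $\Mat_2(\oo)$, an Iwahori order, or $\cO$. Let $\fP$ be its radical, with
$\fP^e=\pp\fA$. Put $w(z)=\frac1e\max\{k\mid z\in\fP^k\}$. An element $a$ is \emph{elliptic} if
$F[a]$ is a quadratic field. For such $a$ put $\iota(a)=\max_{\alpha\in F}w(a-\alpha)$. For an
Iwahori order $\iota(a)$ is never an integer. Otherwise a rescaling of $a-\alpha$ would have
distinct eigenvalues in $\IF_q$, and $F[a]$ would split.

\begin{Lemma}\label{lem:fix}
Let $a,b$ be elliptic with $\nr a=\nr b$ and $\delta=\val(\tr a-\tr b)<\infty$. Let $t\ge0$ lie in
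$\IZ$ if $e=1$, and in $\frac12+\IZ$ if $e=2$. In the following cases let $q^{2f}$ be the number
of fixed points of $(a,b)$ on $\fP^k/\fP^{k+et}$.
\begin{enumerate}
\item[i)] Let $a,b\in\fA^\times$ and $\iota=\min(\iota(a),\iota(b))$. Then
$f=\min(\delta,\iota+t,2t)$, unless $\fA=\cO$ and $\iota\in\IZ$. If $e=1$ and $\delta<2\iota$,
then $\delta$ is even.
\item[ii)] In the case excluded in i), the two parities of $k$ give the two values
$f=\min(\delta,\iota+t\pm\frac12,2t)$. If moreover $\iota(a)\neq\iota(b)$, then
$\delta\le2\iota$.
\item[iii)] If $e=2$ and $a,b$ both generate $\fP$, then $f=\min(\delta-\frac12,t)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $Tz=az-zb$ and $T'z=\bar az-zb$. Then $TT'z=T'Tz=(\tr b-\tr a)zb$. Let $a,b$ be units, and
choose $\alpha\in F$ so that $m=\min(w(a-\alpha),w(b-\alpha))$ is maximal. Both $T$ and $T'$ raise
$w$ by at least $m$, so $2m\le\delta$. Let $T_0,T'_0$ be the maps of degree $m$ induced on
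$\bigoplus_j\fP^j/\fP^{j+1}$. If $2m=\delta$, then $T_0$ is bijective and $f=\min(\delta,2t)$.
Since $\iota\ge m$, this agrees with all assertions of i) and ii).

Let $2m<\delta$, so that $T_0T_0'=T_0'T_0=0$. Let $a_1,b_1$ be the classes of $a-\alpha$,
$b-\alpha$ in degree $m$. If both were scalars, they would be distinct by the choice of $\alpha$,
and $T_0=T_0'$ would be bijective. Hence $m=\iota$. There are three cases.

(a) $e=1$. One of $a_1,b_1$ is a non-scalar matrix, so $T_0$ and $T_0'$ have rank at least two on
each four-dimensional graded piece. Both ranks are therefore two.

(b) $e=2$ and $m\notin\IZ$. Here $\bar a_1=-a_1$. Suppose $a_1z=\pm zb_1$ on a whole graded piece.
Replace $z$ by $\zeta z$, where $\zeta\in\fA/\fP$ and $\zeta-\bar\zeta$ is invertible. Since
$a_1\zeta=\bar\zeta a_1$, we get $a_1=b_1=0$, which is false. So $T_0$ and $T_0'$ have rank one on
each two-dimensional piece.

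(c) $\fA=\cO$ and $m\in\IZ$. On the pieces with even $j$, the maps $T_0,T_0'$ multiply by
$a_1-b_1$ and $\bar a_1-b_1$. For odd $j$, replace $b_1$ by $\bar b_1$. So $b_1$ is one of
$a_1\ne\bar a_1$, and $\iota(a)=\iota(b)$. For one parity $T_0=0$ and $T_0'$ is bijective, and for
the other parity the reverse holds.

In each case $\ker T_0=\operatorname{im}T'_0$ and $\ker T_0'=\operatorname{im}T_0$. Choose
elements $u$ lifting a graded basis of a complement of $\ker T_0$, and elements $u'$ doing the
same for $\ker T'_0$. The leading terms of the $u$ and the $T'u'$ form a graded basis. The map $T$
raises $w$ by exactly $m$ on the first kind and by exactly $\delta-m$ on the second. The leading
terms of the images again form a basis, because right multiplication by $b$ preserves
$\operatorname{im}T_0$. The length of the kernel of $T$ on $\fP^k/\fP^{k+et}$ is therefore the
number of basis elements of this quotient that $T$ moves into $\fP^{k+et}$. This gives
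$f=\min(m,t)+\min(\delta-m,t)$ in (a) and (b), and
$f=\min(m,t\mp\frac12)+\min(\delta-m,t\pm\frac12)$ in (c). These are the stated values.

In iii) we have $\delta\ge1$, and argument (b) applies with $\alpha=0$ and $m=\frac12$. Now $T$
raises $w$ by $\frac12$ and by $\delta$ on the two kinds of basis elements. So
$z\mapsto(Tz)b^{-1}$ raises it by $0$ and by $\delta-\frac12$.
\end{proof}

\begin{Prop}\label{prop:EP}
For discrete $\sigma$ we have $\EP(\sigma)=|\Pi_-(\sigma)|_n+c_n|\sigma_1|_n|\sigma_2|_n$.
\end{Prop}
\begin{proof}
\emph{Reduction to orbital integrals.} For a finite-dimensional representation $M$ of a compact
open subgroup $C\subseteq S$, let $[C,M]$ be $\vol(C)^{-1}\tr M$, extended by zero. Its trace in
$\rho$ is $\dim(M\otimes\rho)^C$. Write $S_x=S\cap H_x$ and so on, and $S(n)=S\cap H(n)$. On the
split and on the anisotropic group $S$, respectively, put
\begin{align*}
f_+&=[S_x,M_x]-[S_s,M_s\otimes\sgn_s]+[S_y,M_y\otimes\St_y]-c_n[S(n),\Ione],\\
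f_-&=[S,M(\cO)].
\end{align*}
By \eqref{eq:twists},
\begin{align*}
\tr\sigma(f_+)=\sum_\chi\bigl(\EP(\chi\sigma)-c_n|\chi\sigma_1|_n|\chi\sigma_2|_n\bigr),\qquad
\tr\tau(f_-)=\sum_\chi|\Pi_-(\chi\sigma)|_n .
\end{align*}
All terms for $\chi$ vanish unless $|\chi\sigma_1|_n\neq0$, and by \eqref{eq:GL2} this happens for
at most one $\chi$. So it suffices to prove $\tr\sigma(f_+)=\tr\tau(f_-)$.

By \eqref{eq:exact} and the non-discrete case of Theorem~\ref{thm:local}\,iii), the trace of $f_+$
vanishes in every non-discrete tempered representation of $H$. For a small compact open subgroup
$Z_0$ of the centre, $Z_0\times S$ is open in $H$. So we may regard $f_\pm$ as $Z_0$-invariant
test functions on $H$. By parabolic descent and the density of tempered characters, the regular
non-elliptic orbital integrals of $f_+$ on $H$ vanish.

The elliptic tori of the two groups $H$ correspond, with equal Weyl groups and discriminants, and
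the characters of $\sigma$ and $\tau$ agree on them. In both groups $F^\times S$ has index
$[F^\times:F^{\times2}]$. By Weyl's integration formula it remains to show that $O_+(h)=O_-(h)$
for corresponding elliptic $h=(a,b)\in S$ with $\tr a\ne\tr b$. Here
\begin{align*}
O_\pm(h)=\text{the mean over $g\in H/F^\times S$ of }\int_Sf_\pm(z^{-1}g^{-1}hgz)\,dz .
\end{align*}
For $[C,M]$ the integral is the sum of the traces of $g^{-1}hg$ at its fixed points on $S/C$. Half
of the $g$ have $\val\simi(g)$ odd. They interchange even and odd vertices, or even and odd powers
of $P$. Up to the action of $H$, the quotients $L/L^\sharp$ are those of Lemma~\ref{lem:fix}, with
$t=n$ for $L_x$, with $t=n-1$ for $L_y$, and with $t=n-\frac12$ for $L_s$ and $\cO$.

\emph{The case of odd $\val\nr a$.} Each of $a,b$ flips one edge of $\cT$ and fixes no other facet.
So $h$ fixes one square $s$ and no vertex, and it acts by $-1$ on $\sgn_s$. Now
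Lemma~\ref{lem:fix}\,iii) gives $O_+(h)=O_-(h)$.

\emph{The case of even $\val\nr a$.} Scale $a,b$ to be units. Let
$\iota_a=\max_{\alpha\in F}\val(a-\alpha)$, computed in $F[a]$. This is $\iota(a)$ for the order
$\cO$. For an integer $k\ge0$ let $X_k$ be the number of vertices of $\cT$ whose order has
$\iota(a)\ge k$. It is zero for $k>\iota_a$. For $k\le\iota_a$ these vertices are the lattices
stable under an integral element $a'=(a-\alpha)/\varpi^k$, so they form a finite subtree. Its
$X_k-1$ edges are those whose Iwahori order has $\iota(a)\ge k$, or equivalently
$\iota(a)\ge k+\frac12$. If $k=\iota_a$, then $a'$ is irreducible modulo $\pp$ and $X_k=1$. If
$k<\iota_a$, a vertex of the subtree has $q+1$ neighbours in it when $a'$ is scalar modulo $\pp$
there, and one neighbour otherwise. Counting edges gives
\begin{align}\label{eq:tree}
X_k-2=qX_{k+1}\qquad(k<\iota_a).
\end{align}
The Steinberg character of $a$ at a fixed vertex is the number of fixed neighbours minus one. It
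equals $q$ where $\iota(a)\ge1$, and its sum over all fixed vertices is $X_0-2$.

Define $\iota_b$ and $Y_k$ in the same way, and let $\iota_0=\min(\iota_a,\iota_b)$. Put
$N_k=X_kY_k$. Put $E_k=(X_k-1)(Y_k-1)$ for $k\le\iota_0$, and $E_k=0$ otherwise. Finally put
$u(k)=q^{4\min(\delta,k)}$ and $\Delta_k=u(n+k)-u(n+k-1)$. By Lemma~\ref{lem:fix}\,i), the first
three terms of $f_+$ contribute to $2O_+(h)$ the amounts
\begin{gather*}
u(n-1)N_0+\sum_{k=0}^n\Delta_kN_k,\qquad
-2u(n-1)E_0-2\sum_{k=0}^{n-1}\Delta_kE_k,\\
u(n-1)(X_0-2)(Y_0-2)+q^2\sum_{k=0}^{n-2}\Delta_kN_{k+1}.
\end{gather*}
We have the identity $XY-2(X-1)(Y-1)+(X-2)(Y-2)=2$. So the three amounts add up to
\begin{align}\label{eq:sum}
\Bigl(2u(n-1)+\sum_{k=0}^{n-1}\Delta_k\,(N_k-2E_k+q^2N_{k+1})\Bigr)
+N_n(\Delta_n-q^2\Delta_{n-1}).
\end{align}
By the same identity and \eqref{eq:tree}, the coefficient of $\Delta_k$ in the large bracket is
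$2$ for $k<\iota_0$. It is $0$ for $k>\iota_0$, and $1$ for $k=\iota_a=\iota_b$. If
$k=\iota_0\le n-1$ and $\iota_a\ne\iota_b$, then $\delta\le2k\le n+k-1$ by
Lemma~\ref{lem:fix}\,ii). In that case $\Delta_k=0$, and we may again take the coefficient to be
$1$. With $t=n-\frac12$, the bracket therefore telescopes to
\begin{align*}
2u\bigl(\min(\iota_0+t,2t)\bigr)\ \text{ if }\iota_0\notin\IZ,\qquad
\sum_\pm u\bigl(\min(\iota_0+t\pm\tfrac12,2t)\bigr)\ \text{ if }\iota_0\in\IZ.
\end{align*}
By Lemma~\ref{lem:fix} for $\fA=\cO$, this is $2O_-(h)$.

It remains to match the last terms of $f_+$ and of \eqref{eq:sum}. By Lemma~\ref{lem:fix}\,i), $h$
is trivial modulo $\pp^n$ at $N_n$ vertices if $\delta\ge2n$, and at none otherwise. Since
$[S_x:S(n)]=|SL(2,\oo/\pp^n)|^2$, each such vertex lowers $2O_+(h)$ by
\begin{align*}
c_n\,q^{6n}(1-q^{-2})^2=q^{8n}(1-q^{-2})(1-q^{-4}).
\end{align*}
For $\delta\ge2n$ this number is $\Delta_n-q^2\Delta_{n-1}$. If $\delta<2n$ and $N_n\ne0$, then
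$\delta$ is even by Lemma~\ref{lem:fix}\,i), so $\Delta_n=\Delta_{n-1}=0$. In all cases the two
terms cancel, and $O_+(h)=O_-(h)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:local}]
Parts ii) and iii) follow from \eqref{eq:exact} and Proposition~\ref{prop:EP}, except for
$\sigma=(\mu\St,\mu\St)$ with $m=|\mu\St|_n\ne0$. In that case $|\Pi_-|_n=c_nm/2$ by iv), and
$|\Pi_+|_n+|\Pi_-|_n=c_n(m+1)m$ by Theorem~\ref{thm:known}\,ii). This gives iii). By
Proposition~\ref{prop:EP} we get $\EP(\sigma)=|\Pi_+|_n$, so the homology groups of \eqref{eq:seq}
at $s$ and at $y$ have equal dimension. The one at $y$ is a summand of
$H_2(SL(2,F)^2,\omega\otimes(\St\boxtimes\St))$. The tensor square of the resolution
$0\to C_c^0(\cT)\to C^1_c(\cT)\to\St\to0$ identifies this group with $\omega^{SL(2,F)^2}$. In the
mixed model such an invariant function is supported on the nowhere dense set
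$\langle w_1,w_2\rangle=0$, so it vanishes. Hence \eqref{eq:seq} is exact in this case too.
\end{proof}

\section{The Global Weak Endoscopic Lift}\label{sec:global}
Let $\IA$ be the adele ring of a totally real number field, and let $\sigma_1\not\cong\sigma_2$ be
unitary cuspidal automorphic representations of $GL(2,\IA)$ with equal central character. By
Weissauer's theorem (\cite[Thm.~5.2]{We}, see \cite[Thm.~3.2]{R1}) their weak endoscopic lifts are
the representations
\begin{align*}
\pi_T=\bigotimes_{v\in T}\Pi_-(\sigma_v)\otimes\bigotimes_{v\notin T}\Pi_+(\sigma_v),
\end{align*}
where $T$ is a set of even cardinality of places at which $\sigma_v$ is discrete. Each is cuspidal
and has multiplicity one. For a non-zero ideal $\nn=\prod\pp_v^{n_v}$ let $K(\nn)$, $K'(\nn)$ and
$K^{(1)}(\nn)$ be the products of the local groups, with all integral points at the places where
$n_v=0$.

\begin{Theorem}\label{thm:global}
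For every $\nn$ and every $\pi=\pi_T$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\pi_{\mathrm{fin}}^{K(\nn)}\ne0$.
\item[(b)] $\pi_{\mathrm{fin}}^{K'(\nn)}\ne0$.
\item[(c)] Both $\sigma_{i,\mathrm{fin}}$ have non-zero $K^{(1)}(\nn)$-invariants, and
$\tau_{1,v},\tau_{2,v}$ have a common constituent on $U^{2n_v-2}$ for every finite $v\in T$.
\end{enumerate}
In that case $\pi_{\mathrm{fin}}^{K(\nn)}\cong\bigotimes_{v\mid\nn}\cF_{n_v}(\pi_v)$ as a
representation of $\prod_{v\mid\nn}GSp(4,\oo_v/\pp_v^{n_v})$. The factors are given by
Theorem~\ref{thm:local}\,ii) where $\sigma_v$ is discrete, and by Siegel induction elsewhere.
Their dimensions are given by Theorem~\ref{thm:local}\,iii) and iv).
\end{Theorem}
\begin{proof}
A factor $\pi_v$ is spherical if and only if both $\sigma_{i,v}$ are \cite[Cor.~2.4]{R1}, and its
spherical vectors then form a line. At the places $v\mid\nn$ apply Theorem~\ref{thm:local},
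Corollary~\ref{cor:nonzero} and Lemma~\ref{lem:Kprime}.
\end{proof}

\begin{Corollary}[Yoshida Lift]
Let $f_i\in\mathcal S_{r_i}(\Gamma_0(N_i))$ be newforms of arbitrary levels and of weights
$r_1>r_2\ge2$, both in the discrete series at a prime $p$. Let $N$ be the least positive integer
such that $N_1$ and $N_2$ divide $N^2$, and let $n=\val_p(N)$. Put $N'=N$ if
$\tau_{1,p},\tau_{2,p}$ have a common constituent on $U^{2n-2}$, and $N'=pN$ otherwise. Then
$\pi_{\{p,\infty\}}$ has non-zero $K(M)$-invariants if and only if $N'\mid M$. It is generated by
a Siegel cuspform of type $\Sym^{r_2-2}\otimes\det^{(r_1-r_2)/2+2}$ for the principal congruence
subgroup $\Gamma^{(2)}(N')$.
\end{Corollary}
\begin{proof}
A generic local representation with trivial central character has invariants of principal level
$\pp^k$ if and only if its conductor exponent is at most $2k$. The $\tau_{i,p}$ are trivial on
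$U^{2n}$, so the second condition in (c) holds for all exponents above $n$. This gives the first
claim. The archimedean factor is holomorphic of the stated type \cite[Thm.~2.1]{R1}, so (b) and
strong approximation give the cuspform.
\end{proof}

\section{The Saito-Kurokawa Lift}\label{sec:SK}
Let $F$ be local again, and let $\sigma$ be a unitary generic irreducible representation of
$PGL(2,F)$. Its local Saito-Kurokawa lifts are $\Pi(\sigma,\Ione)$ and, for $\sigma$ in the
discrete series, $\Pi(\sigma,\St)=\Pi_-(\sigma,\St)$. See \cite{Sch} and \cite[Table~4]{R1}. For
other $\sigma$ we put $\Pi(\sigma,\St)=0$. By \cite[\S2.2, groups II, V, VI, XI]{RS} the
representation $\nu^{1/2}\sigma\rtimes\nu^{-1/2}$ has exactly two constituents, namely
$\Pi_+(\sigma,\St)$ and $\Pi(\sigma,\Ione)$.

\begin{Theorem}\label{thm:SK}
Let $n\ge1$, and let $P_n$ be the Siegel parabolic of $GSp(4,\oo/\pp^n)$. Then
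\begin{gather*}
\cF_n(\Pi(\sigma,\Ione))\oplus\cF_n(\Pi_+(\sigma,\St))\cong
\Ind_{P_n}^{GSp(4,\oo/\pp^n)}\bigl(\cF_n(\sigma)\boxtimes\Ione\bigr),\\
|\Pi(\sigma,\Ione)|_n+|\Pi(\sigma,\St)|_n=c_n\,|\sigma|_n .
\end{gather*}
Thus Theorem~\ref{thm:local} determines the invariants of both lifts and their dimensions.
Moreover $|\Pi(\sigma,\Ione)|_n\neq0$ if and only if $a(\sigma)\le2n$. For $\sigma$ in the discrete
series, $|\Pi(\sigma,\St)|_n\ne0$ if and only if $a(\sigma)\le2n-1$.
\end{Theorem}
\begin{proof}
The isomorphism follows from the exactness of $\cF_n$. Its right side has dimension
$c_n(|\St|_n+1)|\sigma|_n$. Subtracting Theorem~\ref{thm:local}\,iii) for the pair $(\sigma,\St)$
gives the identity. We have $|\sigma|_n\ne0$ if and only if $a(\sigma)\le2n$. So the identity
proves the criterion for $\Pi(\sigma,\Ione)$, apart from its sufficiency in the discrete series.
There the Langlands quotient $\Pi(\sigma,\Ione)$ embeds in $\nu^{-1/2}\sigma\rtimes\nu^{1/2}$.
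Its Siegel Jacquet module thus has invariants of level $\pp^n$, and by Jacquet's lemma these lift
to $K(\pp^n)$-invariants. Finally, by Corollary~\ref{cor:nonzero}, $|\Pi(\sigma,\St)|_n\neq0$ if
and only if the transfer of $\sigma$ to $D^\times$ is trivial on $U^{2n-2}$.
\end{proof}

For $\sigma$ in the discrete series with $a(\sigma)\ge2$, the pair $(\sigma,\St)$ has
$\ell=\kappa=a(\sigma)-2$. The invariants of a global lift are the tensor product of the local
ones. So its principal level has exponent $\lceil a(\sigma_v)/2\rceil$ where the local factor is
$\Pi(\sigma_v,\Ione)$, and $\lceil(a(\sigma_v)+1)/2\rceil$ where it is $\Pi(\sigma_v,\St)$. By
Lemma~\ref{lem:Kprime} the same holds for $K'$.

For example, take the newform of weight $4$ and level $8$, with component $\sigma$ at $2$. For
$q=n=2$ we have $\ell=\kappa=1$ and $d_1d_2=3$, so $|\Pi(\sigma,\St)|_2=15$ and
$|\Pi(\sigma,\Ione)|_2=45$. The root number is $+1$, so the holomorphic lift of weight three has
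the factor $\Pi(\sigma,\St)$. The value $15$ agrees with the geometric genus of the Siegel
threefold of level four \cite{LW}.

\section{The Inner Cohomology}\label{sec:coh}
We now work over $\IQ$ with the Shimura variety $X_{K(N)}$ for an arbitrary $N\ge1$, and with the
local system $\mathcal V_\lambda$ of weight $\lambda_1\ge\lambda_2\ge0$. For a Dirichlet character
$\chi$ modulo $N$ put
\begin{align*}
c(N)=N^2\prod_{p\mid N}(1+p^{-2}),\qquad
s_r(N,\chi)=\sum_{\eta\bmod N}\dim\mathcal S_r(\Gamma_0(N^2),\chi\eta^2).
\end{align*}
Then $c(N)$ is the product of the local constants $c_n$. Furthermore
\begin{align}\label{eq:classical}
s_r(N,\chi)=\sum_\sigma\dim\sigma_{\mathrm{fin}}^{K^{(1)}(N)},
\end{align}
summed over the unitary cuspidal $\sigma$ of weight $r$ with central character $\chi$. To see
this, decompose the invariants under $\diag(\hat\IZ^\times,1)$, twist each eigencharacter away,
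and conjugate by $\diag(N,1)$.

\subsection{Endoscopic Part}
Let $r_1=\lambda_1+\lambda_2+4$ and $r_2=\lambda_1-\lambda_2+2$. By \cite[Prop.~5.1]{R1}, the
endoscopic parts $H^{(3,0)}_{!,\mathrm{endo}}$ and $H^{(2,1)}_{!,\mathrm{endo}}$ of the inner
cohomology of $(X_{K(N)},\mathcal V_\lambda)$ are the sums of the spaces
$(\pi_T)_{\mathrm{fin}}^{K(N)}$ with $\infty\in T$ and with $\infty\notin T$, respectively. Here
$(\sigma_1,\sigma_2)$ runs over the pairs of weights $(r_1,r_2)$ with equal central character.
Theorem~\ref{thm:global} describes every summand as a representation of $GSp(4,\IZ/N\IZ)$ and
gives its dimension.

\begin{Corollary}\label{cor:endo}
For every $N\ge1$,
\begin{align*}
\dim H^{(2,1)}_{!,\mathrm{endo}}-\dim H^{(3,0)}_{!,\mathrm{endo}}
=c(N)\sum_{\chi\bmod N}s_{r_1}(N,\chi)\,s_{r_2}(N,\chi).
\end{align*}
\end{Corollary}
\begin{proof}
Only pairs unramified outside $N$ contribute. We have $\infty\in T$ exactly when $T$ contains an
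odd number of primes. So such a pair contributes
$\prod_{p^n\parallel N}(|\Pi_+(\sigma_p)|_n-|\Pi_-(\sigma_p)|_n)$. Now apply
Theorem~\ref{thm:local}\,iii) and \eqref{eq:classical}.
\end{proof}

\subsection{Saito-Kurokawa Part}
Let $\lambda_1=\lambda_2$ and $r=2\lambda_1+4$. A cuspidal representation $\sigma$ of $PGL(2,\IA)$
of weight $r$ has one Saito-Kurokawa lift for each set $T$ of discrete series places with
$(-1)^{\#T}=\epsilon(\sigma,1/2)$. Its factors are $\Pi(\sigma_v,\St)$ for $v\in T$ and
$\Pi(\sigma_v,\Ione)$ elsewhere \cite{Sch}. As in \cite[Prop.~5.6]{R1}, let
$H^{(3,0)}_{\mathrm{SK}}$ and $H^{(1,1)}_{\mathrm{SK}}$ be the sums of the $K(N)$-invariants in
the finite parts of the lifts with $\infty\in T$ and with $\infty\notin T$. The second sum
includes the lifts that are not cuspidal.

\begin{Corollary}\label{cor:SK}
For every $N\ge1$,
\begin{align*}
\dim H^{(3,0)}_{\mathrm{SK}}+\dim H^{(1,1)}_{\mathrm{SK}}=c(N)\,s_r(N,1).
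\end{align*}
\end{Corollary}
\begin{proof}
The finite part of $T$ is arbitrary, and the sign condition then decides whether $\infty\in T$. So
a representation $\sigma$ unramified outside $N$ contributes
$\prod_{p^n\parallel N}(|\Pi(\sigma_p,\Ione)|_n+|\Pi(\sigma_p,\St)|_n)$. Apply
Theorem~\ref{thm:SK} and \eqref{eq:classical}.
\end{proof}

For $N=2$ we have $c(2)=5$ and $s_r(2,1)=\dim\mathcal S_r(\Gamma_0(4))$, so
Corollaries~\ref{cor:endo} and~\ref{cor:SK} reduce to \cite[Cor.~5.5, 5.8]{R1}.

\end{document}
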